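# Sharp Sobolev bounds for the Beltrami resolvent in the plane and on domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal growth of the norm of $(I-\mu S_\Omega)^{-1}$ on $W^{1,p}(\Omega)$, $p>2$, in terms of the size $N$ of the data $(\mu,\partial\Omega)$. In general the growth is $N^{1+\frac p{p-2}\frac{K-1}K}$. It is $N\exp(C\sqrt{\log N})$ when the critical Sobolev norms are bounded, and it is linear under Lorentz and Dini bounds. This improves both main theorems of Di Plinio, Green and Wick.

## 1. Introduction

Fix $K>1$ and put $k=\frac{K-1}{K+1}$ and $p_K=\frac{2K}{K-1}$. Throughout, $\Omega$ is either $\mathbb C$ or $\Phi(\mathbb D)$, where $\Phi$ is an $H$-bilipschitz homeomorphism of $\mathbb C$. By the bilipschitz Schönflies theorem [T], this covers every bounded Jordan domain whose boundary has a bilipschitz parametrization by the circle, and hence the domains of [DGW].

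Let $\tau$ be the positively oriented unit tangent of $\partial\Omega$, let $\omega$ be its modulus of continuity, and set
$$\|\Omega\|_q=\Big(\iint_{\partial\Omega\times\partial\Omega}\frac{|\tau(x)-\tau(y)|^q}{|x-y|^q}\,ds\,ds\Big)^{1/q}.$$
For $\Omega=\mathbb C$ put $\omega=0$ and $\|\Omega\|_q=0$. Functions on $\Omega$, and their gradients taken in $\Omega$, are extended by zero.

Let $S$ be the Beurling transform and $S_\Omega=1_\Omega S1_\Omega$. For $|\mu|\le k1_\Omega$ we study
$$T=(I-\mu S_\Omega)^{-1}.$$

### Previous results

Astala, Iwaniec and Saksman [AIS] bounded $T$ on $L^q$ for $p_K'<q<p_K$. Cruz, Mateu and Orobitg [CMO] proved invertibility on $W^{1,p}(\mathbb C)$, $p>2$, and on the critical Lorentz–Sobolev space, for compactly supported $\mu$ in the same space. Prats [P] proved invertibility on $W^{1,p}(\Omega)$ when $\mu\in W^{1,p}(\Omega)$ and $\|\Omega\|_p<\infty$. These Sobolev results use Fredholm theory and give no norm bound.

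The best quantitative results known to me are those of Di Plinio, Green and Wick [DGW]. In the plane they prove
$$\|T\|_{W^{1,p}(\mathbb C)}\le Ce^{C\|\mu\|_{W^{1,2}}^2}\big(1+\|\mu\|_{W^{1,p}}^2\big).\tag{1.1}$$
Their bounds on $L^s$ as $s\to\infty$ and on $W^{1,r}$ as $r\uparrow2$ have the form $\exp(Cs^2\|\mu\|^2_{W^{1,2}})$ and $\exp(C(2-r)^{-2}\|\mu\|^2_{W^{1,2}})$.

For bounded $\Omega$, let $O$ be its image under the principal solution of $\bar\partial f=\mu\partial f$, and let $\mathscr O=1+\|\Omega\|_p+\|O\|_p$. They prove
$$\|T\|_{W^{1,p}(\Omega)}\le C_*\,\mathscr O\Big[\|S_O\|_{W^{1,p}(O,\,J_{f^{-1}}^{1-p})}+\mathscr O^3\big(1+\|\mu\|^6_{W^{1,p}(\Omega)}\big)\Big].\tag{1.2}$$
Here $C_*$ depends double exponentially on $\|\mu\|_{W^{1,r}(\Omega)}$ for some $r>2$, and on the Dini characters of $\Omega$ and $O$. The weighted norm is then estimated by $\|O\|_{p+\varepsilon}$. They ask for a polynomial bound with $\varepsilon=0$, and for a norm estimate when $D\mu$ lies in the Lorentz space $L^{2,1}$.

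### New results

Put
$$N=2+\|D\mu\|_p+\|\Omega\|_p,\qquad L=\|D\mu\|_2+\|\Omega\|_2,\qquad \Delta=\|D\mu\|_{2,1}+\int_0^1\omega(t)\frac{dt}t,$$
and $A=1+\|\mu\|_p^{p/2}$. Note that $A\le1+\|\mu\|_2$, and that $A\le C(H)$ when $\Omega$ is bounded.

**Theorem 1.** Let $2<p<\infty$, $\mu\in W^{1,p}(\Omega)$ and $\|\Omega\|_p<\infty$. Then $I-\mu S_\Omega$ is invertible on $W^{1,p}(\Omega)$, and with $C=C(K,p,H)$:

* **(a)** $\|T\|_{W^{1,p}(\Omega)}\le CA\,N^\gamma$, where $\gamma=1+\dfrac p{p-2}\cdot\dfrac{K-1}K$;
* **(b)** $\|T\|_{W^{1,p}(\Omega)}\le CA\,N\exp\big(C(1+L)\sqrt{\log N}\big)$;
* **(c)** $\|T\|_{W^{1,p}(\Omega)}\le Ce^{C\Delta}N$.

If $p<p_K$, the factor $A$ can be omitted.

**Theorem 2.** Let $\mu\in W^{1,2}(\Omega)$ and $\|\Omega\|_2<\infty$. Then $I-\mu S_\Omega$ is invertible on each space below, and with $C=C(K,H)$:

* **(a)** $\|T\|_{L^s(\Omega)}\le C\bar s\,e^{C\bar sL^2}$ for $1<s<\infty$, where $\bar s=\max(s,s')$;
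* **(b)** $\|T\|_{W^{1,r}(\Omega)}\le Cm^4e^{CmL^2}$ for $1<r<2$, where $m=1/\min(r-1,2-r)$;
* **(c)** $\|T\|_Y\le Ce^{C\|D\mu\|_{2,1}}$ if $\Omega=\mathbb C$ and $\mu\in Y:=\{u\in L^2(\mathbb C):Du\in L^{2,1}\}$.

**Theorem 3 (sharpness).** Fix $K$, $p$ and $\Omega$ as in Theorem 1. There is $c>0$ such that, for every $\nu>0$, the following occur with $\mu\in C_c^\infty(\Omega)$ and $|\mu|\le k$.

* **(a)** Along a sequence with $N\to\infty$, we have $\|T\|_{W^{1,p}}\ge cN^\gamma$.
* **(b)** Along a sequence with $N\to\infty$ and $\|\mu\|_{W^{1,2}}\le\nu$, we have $\|T\|_{W^{1,p}}\ge cN\exp(c\nu\sqrt{\log N})$.
* **(c)** Along a sequence with $N\to\infty$, $\|D\mu\|_{2,1}\le\nu$ and $\|\mu\|_{W^{1,2}}\to0$, we have $\|T\|_{W^{1,p}}\ge ce^{c\nu}N$. If $\Omega=\mathbb C$, also $\|T\|_Y\ge ce^{c\nu}$.
* **(d)** If $\nu\ge1$, $s$ is large and $r<2$ is close to $2$, then the suprema of $\|T\|_{L^s}$ and $\|T\|_{W^{1,r}}$ over $\|\mu\|_{W^{1,2}}\le\nu$ are at least $ce^{cs\nu^2}$ and $ce^{c\nu^2/(2-r)}$ respectively.

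These results compare with [DGW] as follows.

* Theorem 1(a) removes all exponential dependence on $\mu$ from (1.1) and (1.2). It also removes the image domain, the Dini characters and the loss of $\varepsilon$. It thus gives the polynomial bound asked for there, with the optimal exponent.
* Theorem 1(b) lowers the power $2$ in (1.1) to $1+o(1)$, with the optimal form of the error term.
* For bounded $\Omega$, the quantity $\Delta$ is controlled by parameters already present in $C_*$. So Theorem 1(c) replaces the degree ten expression in (1.2) by a linear one.
* Theorem 2(a) and (b) replace $s^2$ and $(2-r)^{-2}$ in the exponents by the optimal $s$ and $(2-r)^{-1}$, and they hold on domains.
* Theorems 2(c) and 3(c) settle the Lorentz question: an exponential bound holds, and no polynomial bound on $Y$ does.

We do not track the dependence of $C$ on $K,p,H$, and we do not claim optimality as $r\downarrow1$.

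The proof has three ingredients. A maximal inequality gives an endpoint estimate at $p_K$ (§3). A change of unknown removes the jump across $\partial\Omega$ (§4). A Lipschitz estimate controls the small scales (§5).

## 2. Preliminaries

In §§2–5, $\mu$ has compact support. Let $f$ be the principal solution and $\mathcal C$ the Cauchy transform. We use $T$ also for the inverse of $I-\mu S$ on $L^2(\mathbb C)$; the two meanings agree on functions supported in $\Omega$. Write
$$D=(\partial,\bar\partial),\qquad\bar\partial_\mu=\bar\partial-\mu\partial,\qquad\mathcal RF=(STF,TF).$$
Thus $\mathcal RF=Dw$ for a solution of $\bar\partial_\mu w=F$. Conversely, $Dv=\mathcal R(\bar\partial_\mu v)$ for $v\in W^{1,2}(\mathbb C)$.

Let $\langle F\rangle_{t,E}=(|E|^{-1}\int_E|F|^t)^{1/t}$, and let $M_t$ be the corresponding maximal operator over squares. Put
$$\rho=J_f^{1/2}\approx|Df|,\qquad\rho_E=\langle\rho\rangle_{2,E}=(|f(E)|/|E|)^{1/2}.$$

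We use the following standard facts; see [AIM, Chapters 3, 5, 13, 14].

* **(F1) Quasisymmetry.** $f$ is quasisymmetric, quantitatively in $K$. In particular $|f(x)-f(y)|\approx|x-y|\rho_{B(x,|x-y|)}$, and $\rho_B\approx\rho_{B'}$ for intersecting discs or squares of comparable size.
* **(F2) Stoïlow factorization.** A $W^{1,2}_{\rm loc}$ solution of $\bar\partial_\mu u=0$ in an open set has the form $\Psi\circ f$ with $\Psi$ holomorphic.
* **(F3) Area distortion [A].** $|f(E)|/|f(B)|\le C_K(|E|/|B|)^{1/K}$ for measurable subsets $E$ of a disc or square $B$.
* **(F4) [AIS].** $\|\mathcal RF\|_q\le C(K,q)\|F\|_q$ for $p_K'<q<p_K$. By interpolation, $\|\mathcal RF\|_{2,1}\le C_K\|F\|_{2,1}$.

Sobolev extension, the Sobolev and Morrey inequalities, traces and Green's formula transfer from $\mathbb D$ to $\Omega$ through $\Phi$. A *test function* will mean the restriction to $\Omega$ of an element of $C_c^\infty(\mathbb C)$. Test functions are dense in all the spaces of Theorems 1 and 2.

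## 3. A maximal inequality

No smoothness of $\mu$ is used in this section. If $u\in W^{1,2}(3Q)$ and $\bar\partial_\mu u=0$ in the open square $3Q$, then
$$|Du|\le C\frac{\rho}{\rho_Q}\langle Du\rangle_{2,3Q}\quad\text{a.e. on }Q.\tag{3.1}$$
Indeed, write $u=\Psi\circ f$. By (F1), $f(3Q)$ contains a disc of radius $c|f(Q)|^{1/2}$ about each point of $f(Q)$. So on $f(Q)$,
$$|\Psi'|^2\le \frac C{|f(Q)|}\int_{f(3Q)}|\Psi'|^2\le \frac C{|f(Q)|}\int_{3Q}|Du|^2,$$
which gives (3.1).

For a square $Q_0$ and $\varphi\ge0$, define
$$M^\rho\varphi(x)=\sup_{x\in Q\subset Q_0}\rho_Q^{-1}\langle\rho\varphi\rangle_{1,Q}.$$

**Lemma 4.** For $F\in L^2$ supported in $3Q_0$ and bounded $\varphi\ge0$,
$$\int_{Q_0}|\mathcal RF|\varphi\le C_K\int_{Q_0}M_2F\cdot M^\rho\varphi.$$

*Proof.* We adapt Lerner's stopping time argument [Le]. For a dyadic subsquare $Q$ of $Q_0$, let
$$G_Q=\mathcal R(F1_{3Q}),\qquad\alpha_Q=\langle F\rangle_{2,3Q},\qquad U_Q=|G_Q|^2+|F|^21_{3Q}.$$
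Then $\int U_Q\le C\alpha_Q^2|Q|$. Call *children* of $Q$ the maximal dyadic $P\subset Q$ with $\langle U_Q\rangle_{1,3P}>\lambda\alpha_Q^2$. For $\lambda=\lambda(K)$ large, the weak $(1,1)$ maximal inequality shows that they cover at most half of $Q$.

On the remaining set $E_Q\subset Q$ we have $|G_Q|\le C\alpha_Q$ a.e. For a child $P$, maximality gives $\langle U_Q\rangle_{1,3P}\le4\lambda\alpha_Q^2$. Hence $\langle G_Q\rangle_{2,3P}\le C\alpha_Q$ and $\langle G_P\rangle_{2,3P}\le C\alpha_P\le C\alpha_Q$. Since $G_Q-G_P$ is the gradient of a homogeneous solution in $3P$, (3.1) gives
$$|G_Q-G_P|\le C\alpha_Q\,\rho/\rho_P\quad\text{on }P.$$

Iterate from $Q_0$. Almost every point lies in only finitely many selected squares. Telescoping therefore gives, on $Q_0$,
$$|\mathcal RF|\le C\sum_{Q\text{ selected}}\alpha_Q\Big(1_{E_Q}+\sum_{P\text{ child of }Q}\frac\rho{\rho_P}1_P\Big).$$
Now $\alpha_Q\le\inf_QM_2F$, and $\varphi\le M^\rho\varphi$ a.e. by Lebesgue differentiation. Also $\int_P\rho\varphi/\rho_P\le2|E_P|\inf_PM^\rho\varphi$. The sets $E_Q$ are disjoint, so the lemma follows. ∎

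**Corollary 5.** Let $F\in L^2$ have compact support.

1. $\|\mathcal RF\|_{p_K,\infty}\le C_K\|F\|_{p_K,1}$.
2. For $s\ge2$, $\|\mathcal RF\|_s\le C_K\,s\,\Lambda_{2s}\|F\|_s$, where $\Lambda_t=\sup_Q\langle\rho\rangle_{t,Q}/\rho_Q$.
3. Suppose $\rho\le\Lambda\rho_Q$ a.e. on every square $Q$ of side at most $\ell$. If $2\le q<\min(p,p_K)$, then
$$\|\mathcal RF\|_p\le C(K,p,q)\,\Lambda\big(\|F\|_p+\ell^{2/p-2/q}\|F\|_q\big).$$

*Proof.* (1) Let $|E|<\infty$. By Cauchy–Schwarz and (F3),
$$\frac{\langle\rho1_E\rangle_{1,Q}}{\rho_Q}\le\Big(\frac{|f(E\cap Q)|}{|f(Q)|}\cdot\frac{|E\cap Q|}{|Q|}\Big)^{1/2}\le C\Big(\frac{|E\cap Q|}{|Q|}\Big)^{1/p_K'}.$$
Thus $\|M^\rho1_E\|_{p_K',\infty}\le C|E|^{1/p_K'}$. Since $p_K>2$, $M_2$ is bounded on $L^{p_K,1}$. Letting $Q_0$ exhaust $\mathbb C$ in Lemma 4 gives $\int_E|\mathcal RF|\le C\|F\|_{p_K,1}|E|^{1/p_K'}$, which is (1).

(2) For $s\le1+p_K/2$, use (F4) and interpolation. For larger $s$, use Lemma 4 and $M^\rho\varphi\le\Lambda_{2s}M_{(2s)'}\varphi$. The norm of $M_2$ on $L^s$ is at most $C_K$. The norm of $M_{(2s)'}$ on $L^{s'}$ is at most $Cs$, because the exponent conjugate to $s'/(2s)'$ is $2s-1$.

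(3) Tile $\mathbb C$ by squares $Q_0$ of side $\ell$. On each of them $M^\rho\le\Lambda M_1$. Apply Lemma 4 to $F1_{3Q_0}$, and (3.1) to $\mathcal RF-\mathcal R(F1_{3Q_0})$. This gives
$$\|\mathcal RF\|_{L^p(Q_0)}\le C\Lambda\big(\|F\|_{L^p(3Q_0)}+\ell^{2/p-2/q}\|\mathcal RF\|_{L^q(3Q_0)}\big).$$
Sum the $p$-th powers, using $q<p$, and apply (F4). ∎

## 4. Removing the jump across the boundary

In this section $\mu\in W^{1,2}(\Omega)$ and $L<\infty$. For compactly supported $\mu$, this follows from the hypotheses of Theorem 1.

If $\Omega=\mathbb C$, let $b=0$. Otherwise let $b\circ\Phi$ be the Poisson extension of $\bar\tau^2\circ\Phi$ to $\mathbb D$. The classical trace estimate for Poisson integrals (cf. [St, Chapter V, §5]) gives
$$|b|\le1,\qquad\|Db\|_q\le C\|\Omega\|_q\quad(q=2,p).$$
Extending $\tau$ in the same way and applying Morrey's inequality gives
$$\omega(t)\le C\|\Omega\|_p\,t^{1-2/p}.\tag{4.1}$$
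Put $a=|D\mu|+|Db|$, so that $\|a\|_2\le CL$ and $\|a\|_p\le CN$.

On $\partial\Omega$ we have $d\bar z=b\,dz$. So for test functions $\psi$, Green's formula gives
$$\int_\Omega\big(\partial\psi+\bar\partial(b\psi)\big)=\frac1{2i}\oint_{\partial\Omega}\psi\,(b\,dz-d\bar z)=0.$$
For bounded $\Omega$ this extends by density to $\psi\in W^{1,r}(\Omega)\subset L^2(\Omega)$, $r>1$. Hence, for $g\in W^{1,r}(\Omega)$,
$$\partial(1_\Omega g)+\bar\partial(1_\Omega bg)=1_\Omega\big(\partial g+\bar\partial(bg)\big)\quad\text{in }\mathcal D'(\mathbb C).\tag{4.2}$$
For $\Omega=\mathbb C$ this is trivial.

The next lemma implements a familiar principle from transmission problems: tangential derivatives do not jump.

**Lemma 6.** Let $g$ be a test function, and put
$$h=g-\mu Sg,\qquad v=Sg+bg.$$
Then $v\in W^{1,2}(\mathbb C)$ and $|v|\le2|\mathcal Rh|$. If $\|\Omega\|_p<\infty$, then also $v\in W^{1,p}(\mathbb C)$. Moreover $Dv=\mathcal RF$ for a compactly supported $F\in L^2$, and
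$$|F|\le C\big(|Dh|+a(|v|+|h|)\big),\qquad|Dg|\le C\big(|Dv|+|Dh|+a(|v|+|h|)\big).\tag{4.3}$$

*Proof.* Since $\bar\partial S=\partial$, (4.2) gives $\bar\partial v=1_\Omega(\partial g+\bar\partial(bg))\in L^2$. As $v\in L^2$, it follows that $\partial v=S\bar\partial v$, and
$$\|Dv\|_q\le C_q(\|Dg\|_q+\|gDb\|_q),\qquad1<q<\infty.\tag{4.4}$$
This proves the Sobolev assertions. The bound on $|v|$ follows from $\mathcal Rh=(Sg,g)$.

Let $F=\bar\partial_\mu v$, which vanishes a.e. off $\Omega$. In $\Omega$, the function $u=Sg$ satisfies $\bar\partial u=\partial g$ and $g=\mu u+h$. Therefore $\bar\partial_\mu u=\partial h+u\,\partial\mu$ and $\bar\partial_\mu g=\bar\partial h+u\,\bar\partial\mu$, so
$$F=\partial h+b\,\bar\partial h+u(\partial\mu+b\,\bar\partial\mu)+g\,\bar\partial_\mu b.$$
Finally,
$$g=\frac{\mu v+h}{1+\mu b},\qquad u=\frac{v-bh}{1+\mu b},\qquad|1+\mu b|\ge1-k.$$
These identities give (4.3). ∎

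By (4.4), the identity $Sg=v-bg$ and the Sobolev embedding, $S_\Omega$ is bounded on $W^{1,r}(\Omega)$ for $1<r<2$. It is also bounded on $W^{1,p}(\Omega)$ when $\|\Omega\|_p<\infty$, which recovers a known result (see [P, Theorem 1.2]).

The next lemma extends to domains the use of $\log\partial f$ and Trudinger's inequality in [DGW].

**Lemma 7.** For $t\ge2$, $\Lambda_t\le Ce^{CtL^2}$ with $C=C(K,H)$. Consequently, for compactly supported $F\in L^2$,
$$\|\mathcal RF\|_s\le Cs\,e^{CsL^2}\|F\|_s,\qquad s\ge2.\tag{4.5}$$

*Proof.* Let
$$a_0=1_\Omega\big(\partial\mu+\bar\partial_\mu\log(1+\mu b)\big),\qquad\sigma=\mathcal CTa_0.$$
Then $\bar\partial_\mu\sigma=a_0$ and $\|D\sigma\|_2\le CL$. Also $\sigma\to0$ at infinity, because $Ta_0$ has compact support. If $\sigma_Q$ is the mean of $\sigma$ on a square $Q$, Trudinger's inequality gives
$$\frac1{|Q|}\int_Q\exp\big(c|\sigma-\sigma_Q|^2/L^2\big)\le C.\tag{4.6}$$
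(The case $L=0$ is trivial.) In particular $e^\sigma\in W^{1,r}_{\rm loc}$ for $r<2$.

Put $u_0=e^\sigma/(1+\mu b)$ and $g_0=\mu u_0\in W^{1,r}(\Omega)$. Off $\partial\Omega$ we have $\bar\partial_\mu u_0=u_0\partial\mu$, that is, $\bar\partial u_0=\partial g_0$. Since $u_0=e^\sigma-bg_0$, (4.2) shows that the distribution $\bar\partial u_0-\partial g_0$ on $\mathbb C$ is a function. So it vanishes.

Thus $(u_0,g_0)$ is the gradient of a global solution of $\bar\partial_\mu w=0$. By (F2), $u_0=(\Psi'\circ f)\partial f$ with $\Psi$ entire. As $\Psi'\to1$ at infinity, $u_0=\partial f$. Hence $\rho\approx e^{\operatorname{Re}\sigma}$.

From $tx\le cx^2/L^2+Ct^2L^2$ and (4.6) we get $\langle\rho\rangle_{t,Q}\le Ce^{CtL^2}e^{\operatorname{Re}\sigma_Q}$. Jensen's inequality gives $\rho_Q\ge ce^{\operatorname{Re}\sigma_Q}$. This bounds $\Lambda_t$, and Corollary 5(2) gives (4.5). ∎

## 5. Lipschitz estimates

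In this section the hypotheses of Theorem 1 hold, so $\partial\Omega$ is $C^1$ by (4.1). Fix a radial $\chi_1\in C_c^\infty(\mathbb D)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $\frac12\mathbb D$. Put $\chi_t(z)=\chi_1(z/t)$ and $\mathbb A_t=\{t/2<|z|<t\}$.

We use two elementary facts. First,
$$\bar\partial_\mu\operatorname{Im}z=\tfrac i2(1+\mu).\tag{5.1}$$
Second, at a.e. $z\in\Omega$ the real gradient of $\operatorname{dist}(z,\Omega^c)$ is the inner normal $i\tau(z^*)$, where $z^*$ is a nearest boundary point.

For $0<R\le\infty$ let
$$\Delta(R)=\sup_x\|1_{B(x,R)}D\mu\|_{2,1}+\int_0^{\min(R,1)}\omega(t)\frac{dt}t.$$
Then $\Delta(\infty)=\Delta$. By Hölder's inequality and (4.1),
$$\Delta(R)\le CNR^{1-2/p}.\tag{5.2}$$

The following lemma is in the spirit of the Teichmüller–Wittich–Belinskii theorem.

**Lemma 8.** Let $\kappa(x,t)=\log\rho_{B(x,t)}$. For all $x\in\mathbb C$ and all finite $0<r<r_1\le R$,
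$$|\kappa(x,r)-\kappa(x,r_1)|\le C(1+\Delta(R)).$$

*Proof.* **Step 1: reduction.** By (F1), moving the centre by at most the radius changes $\kappa$ by $O(1)$, and
$$|\kappa(x,t)-\kappa(x,t')|\le C(1+|\log(t/t')|).\tag{5.3}$$
Split $[r,r_1]$ at $\operatorname{dist}(x,\partial\Omega)$, and for the larger radii move $x$ to a nearest boundary point. It then suffices to treat two cases:

* (I) $B(x,r_1)\cap\partial\Omega=\emptyset$;
* (II) $x\in\partial\Omega$.

In case (II), $\kappa(x,t)=O(1)$ for $t\ge1$, because $f$ is principal and conformal outside $\overline{B(x,2H)}$. Let $R_1=\min(R,1)$ and $r_0=\sup\{t\le R_1:\omega(t)\le\varepsilon\}$, with $\varepsilon=\varepsilon(K)$ small. Then $\log(R_1/r_0)\le\Delta(R)/\varepsilon$. By (5.3) we may therefore assume $r_1\le r_0/C_0$, with $C_0=C_0(H)$ large.

Normalize so that $x=0=f(0)$ and, in case (II), $\tau(0)=1$. In case (I) let $\delta=\operatorname{Im}z$. In case (II) let $\delta=\operatorname{dist}(z,\Omega^c)$. In that case the chord-arc property shows that $\partial\Omega\cap B(0,3r_1)$ lies on an arc on which $|\tau-1|\le\varepsilon$. This arc is a graph of slope at most $2\varepsilon$, with $\Omega$ above it. Hence
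$$|\delta-(\operatorname{Im}z)_+|\le C\varepsilon|z|\quad\text{on }B(0,r_1).$$

**Step 2: an approximate solution.** On $B(0,r_1)$ set
$$Z=z+\xi\delta,\qquad\xi=\frac{-2i\mu}{1+\mu}.$$
This is a $W^{1,p}$ function, since in case (II) $\delta$ vanishes off $\Omega$. By (5.1),
$$|DZ|\le C(1+|z||D\mu|),\qquad|\bar\partial_\mu Z|\le C\big(|z||D\mu|+\omega(2|z|)\big).\tag{5.4}$$
The term with $\omega$ is absent in case (I).

For $0\le t\le1$,
$$z+t\xi\operatorname{Im}z=\operatorname{Re}z+i\Big(1-t+t\frac{1-\mu}{1+\mu}\Big)\operatorname{Im}z.$$
The bracket has real part at least $1/K$ and modulus at most $K$. So in both cases $|z+t\xi\delta|\approx|z|$, uniformly in $t$. Therefore the principal logarithm $\psi=\log(Z/z)$ is continuous and bounded on the punctured disc. The form $\theta=dZ/Z=dz/z+d\psi$ is closed there. Since $f$ has winding number one about $0$, the function $G=\log(f/Z)=\log(f/z)-\psi$ has a single-valued branch.

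**Step 3: Stokes' formula.** Let $G_t$ be the mean of $G$ on $\mathbb A_t$, for $t\le r_1$. By (F1), $|f|\approx t\rho_{B(0,t)}$ on $\mathbb A_t$. Thus
$$\operatorname{Re}G_t=\kappa(0,t)+O(1),\qquad\|\rho/f\|_{L^2(\mathbb A_t)}\le C.\tag{5.5}$$
Poincaré's inequality for $\log(f/z)$ and the boundedness of $\psi$ give $\langle G-G_t\rangle_{2,\mathbb A_t}\le C$. By (5.4), $\|\theta\|_{L^2(\mathbb A_t)}\le C(1+\Delta(R))$. Since $\int d\chi_t\wedge\theta=-2\pi i$, we obtain
$$\int G\,d\chi_t\wedge\theta=-2\pi i\,G_t+O(1+\Delta(R)).$$

Now use $\int d\big((\chi_{r_1}-\chi_r)G\theta\big)=0$ together with
$$dG\wedge\theta=\frac{\partial f\;\bar\partial_\mu Z}{fZ}\,dz\wedge d\bar z.$$
This yields
$$|\kappa(0,r)-\kappa(0,r_1)|\le C(1+\Delta(R))+C\int_{B(0,r_1)}\frac\rho{|f|}\Big(|D\mu|+\frac{\omega(2|z|)}{|z|}\Big).$$
The term with $\omega$ occurs only in case (II). By (5.5) it contributes at most $C\sum_{j\ge0}\omega(2^{1-j}r_1)\le C\Delta(R)$.

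For the other term, apply (F3) to the set $E=\{z\in B:\rho>\lambda\rho_B\}$. This gives $|E|\le C\lambda^{-p_K}|B|$. Since $p_K>2$,
$$|\{\rho/|f|>\lambda\}|\le C\sum_{t\in2^{\mathbb Z}}t^2\min\big(1,(\lambda t)^{-p_K}\big)\le C\lambda^{-2}.$$
So $\|\rho/f\|_{2,\infty}\le C$, and this term is also at most $C\Delta(R)$. ∎

Letting $r\to0$ in Lemma 8, we find that
$$\rho\le Ce^{C\Delta(R)}\rho_Q\quad\text{a.e. on every square }Q\text{ of side at most }R.\tag{5.6}$$
Taking $R=\infty$ and also letting $r_1\to\infty$ gives $|\log\rho|\le C(1+\Delta)$. So $f$ is $Ce^{C\Delta}$-bilipschitz.

**Lemma 9.** In the notation of Lemma 6, $\|v\|_\infty\le Ce^{C\Delta}\|h\|_*$, where
$$\|h\|_*=\|h\|_\infty+\|h\|_p+\sup_x\int_{B(x,1)}\frac{|Dh(z)|}{|z-x|}\,dA(z).$$

*Proof.* Let $w=\mathcal Cg$, so that $\bar\partial_\mu w=h$ and $w$ is smooth in $\Omega$. The function $v$ is continuous, is holomorphic off $\overline\Omega$, and tends to $0$ at infinity. By the maximum principle it suffices to bound $|Dw(x)|$ for $x\in\Omega$.

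Normalize so that $x=0=f(0)$, and let $d=\min(1,\operatorname{dist}(0,\Omega^c))$. If $d<1$, rotate so that $\tau=1$ at a boundary point $0^*$ nearest to $0$. Put
$$\delta=\chi_d\operatorname{Im}z+(\chi_1-\chi_d)\operatorname{dist}(z,\Omega^c),$$
omitting the second term if $d=1$. Then $\delta$ vanishes off $\Omega\cap\mathbb D$, $|\delta|\le C|z|$ and $|D\delta|\le C$. Define
$$\xi=\frac{-2ih}{1+\mu},\qquad W=w-\xi\delta,\qquad E=\bar\partial_\mu W=(h-\xi\,\bar\partial_\mu\delta)-\delta\,\bar\partial_\mu\xi.$$

The term $h-\xi\,\bar\partial_\mu\delta$ behaves as follows.

* It vanishes for $|z|<d/2$, by (5.1).
* It is $O(\|h\|_\infty)$ on $\mathbb A_d\cup\mathbb A_1$.
* It is $O(\|h\|_\infty\,\omega(4|z|))$ for $d<|z|<1/2$, since there $|z^*-0^*|\le4|z|$.
* It equals $h$ for $|z|>1$.

Also $|D\xi|\le C(|Dh|+\|h\|_\infty|D\mu|)$, and $1/|z|\in L^{2,\infty}$. Therefore
$$\int\frac{|E|}{|z|^2}\le C(1+\Delta)\|h\|_*.\tag{5.7}$$

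Let $U=W\circ f^{-1}$. The chain rule gives $|\bar\partial U|\circ f\le C|E|/\rho$. So $\bar\partial U\in L^p$ has compact support. As $U\to0$ at infinity, $U=\mathcal C\bar\partial U$, and
$$\frac{U(\zeta)-U(0)}\zeta=\frac1\pi\int\frac{\bar\partial U(y)}{y(\zeta-y)}\,dA(y).$$
The mean of $|\zeta-y|^{-1}$ over $\zeta\in B(0,t)$ is at most $C/|y|$, uniformly in $t$. Average over $\zeta$, change variables by the bilipschitz map $f$, and use (5.7). We get
$$\frac1{t^2}\int_{B(0,t)}\frac{|W(z)-W(0)|}{|z|}\,dA(z)\le Ce^{C\Delta}\|h\|_*\qquad(t>0).$$
Since $\xi$ is continuous at $0$, $W$ is differentiable there, with $DW(0)=Dw(0)-\xi(0)D\operatorname{Im}z$. Letting $t\to0$ finishes the proof. ∎

## 6. Proofs of the upper bounds

**Reduction.** On each space in Theorems 1 and 2, $\mu S_\Omega$ is bounded. This follows from §4 and the Sobolev embeddings, including $Y\subset L^\infty$. It suffices to prove the a priori estimate
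$$\|g\|\le(\text{stated bound})\,\|h\|,\qquad h=(I-\mu S_\Omega)g,$$
for test functions $g$. Indeed, the estimate then holds for all $g$ by density, and uniformly for the coefficients $t\mu$, $0\le t\le1$. The method of continuity gives invertibility.

When $\Omega=\mathbb C$ we may also assume that $\mu$ has compact support. To see this, replace $\mu$ by $\chi_j\mu$ and let $j\to\infty$ with $g$ fixed. In Theorem 1 the extra term $\mu D\chi_j$ tends to zero in $L^p$, $L^2$ and $L^{2,1}$; for the last two, use $\|\mu D\chi_j\|_{2,1}\le Cj^{-2/p}\|\mu\|_p$. In Theorem 2 it tends to zero in $L^2$. In Theorem 2(c) it also tends to zero in $L^{2,1}$, since $Y\subset L^4$, and after mollifying we may assume $\mu\in C_c^\infty$.

We now use $v$ and $F$ from Lemma 6.

### Proof of Theorem 1

Normalize $\|h\|_{W^{1,p}(\Omega)}=1$. Then $\|h\|_*\le C$, and $\|h\|_s\le C$ for $p\le s\le\infty$. The quantities $V=\|v\|_\infty$ and $X=\|Dv\|_p$ are finite by Lemma 6. By (4.3),
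$$\|F\|_p\le CN(1+V),\qquad\|g\|_{W^{1,p}(\Omega)}\le C\big(\|\mathcal Rh\|_p+X+N(1+V)\big).\tag{6.1}$$
Morrey's inequality gives, for every $t>0$,
$$V\le Ct^{1-2/p}X+\sup_x\langle v\rangle_{1,B(x,t)}.\tag{6.2}$$

**Part (c).** By (5.6) and Corollary 5(2), the $L^p$ bound for $\mathcal R$ is at most $Ce^{C\Delta}$. By Lemma 9, $V\le Ce^{C\Delta}$. Since $X=\|\mathcal RF\|_p$, (6.1) gives (c).

**Part (a).** If $p<p_K$, read $A=1$ below. Put
$$\ell=N^{-p/(p-2)},\qquad\Gamma=A\ell^{-2/p_K},$$
so that $N\Gamma=AN^\gamma$. We claim that
$$\|\mathcal Rh\|_p\le C\Gamma,\qquad\|v1_{\{|v|>1\}}\|_{p_K,\infty}\le CA,\qquad X\le CN(\Gamma+V).\tag{6.3}$$

Assume the claim. Taking $t=\varepsilon\ell$ in (6.2) gives
$$V\le C\varepsilon^{1-2/p}(\Gamma+V)+1+C\varepsilon^{-2/p_K}\Gamma.$$
For a small fixed $\varepsilon$ this yields $V\le C\Gamma$. Then $X\le CN\Gamma$, and (6.1) proves (a).

If $p<p_K$, the claim follows from (F4), (6.1) and Corollary 5(1), because $\|h\|_{p_K,1}\le C$.

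Now let $p\ge p_K$. Choose $q\in[2,p_K)$ so close to $p_K$ that
$$0<\frac1s:=\frac1q-\frac1p<\frac1{p_K}.$$
Choose $\varepsilon_0>0$ with $\varepsilon_0\|S\|_{L^t}\le\frac12$ for $t=2,p,2p$. The set $E=\{|\mu|>\varepsilon_0\}$ has measure at most $CA^2$. The operator $T_0=(I-\mu1_{E^c}S)^{-1}$ has norm at most $2$ on these three spaces. For $\varphi\in L^2$ we have
$$\mathcal R\varphi=(ST_0\varphi,T_0\varphi)+\mathcal R\varphi^\sharp,\qquad\varphi^\sharp=\mu1_EST_0\varphi.\tag{6.4}$$

By (5.2) and (5.6), Corollary 5(3) applies at scale $\ell$ with $\Lambda\le C$. So for compactly supported $\varphi\in L^p$,
$$\|\mathcal R\varphi\|_p\le C\big(\|\varphi\|_p+\ell^{-2/s}\|\varphi\|_q\big).\tag{6.5}$$
Apply this to $\varphi^\sharp$, for which $\|\varphi^\sharp\|_q\le C|E|^{1/s}\|\varphi\|_p\le CA\|\varphi\|_p$. With (6.4) we get
$$\|\mathcal R\varphi\|_p\le C\Gamma\|\varphi\|_p.\tag{6.6}$$
This proves the first part of (6.3).

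Next, $\|h^\sharp\|_{p_K,1}\le C|E|^{1/p_K-1/(2p)}\|h\|_{2p}\le CA$. By (6.4) and Corollary 5(1), for $\lambda\ge1$,
$$|\{|v|>\lambda\}|\le C\lambda^{-p}+C(A/\lambda)^{p_K}\le C(A/\lambda)^{p_K}.$$
This is the second part of (6.3). As $s>p_K$, it implies
$$\|v1_{\{|v|>1\}}\|_s\le CA^{p_K/s}V^{1-p_K/s}.$$

Finally, use (4.3) to split $F=F_1+F_2$ into compactly supported pieces with $\|F_1\|_p\le CN$ and $|F_2|\le Ca|v|1_{\{|v|>1\}}$. Apply (6.6) to $F_1$. Apply (6.5) and Hölder's inequality to $F_2$. This gives
$$X\le CN\big(\Gamma+V+\Gamma^{p_K/s}V^{1-p_K/s}\big)\le CN(\Gamma+V),$$
and the claim is proved.

**Part (b).** If $1+L\ge\sqrt{\log N}$, then (b) follows from (a). Otherwise put $s=p\sqrt{\log N}/(1+L)\ge p$. By (4.5) and (6.1),
$$\|\mathcal Rh\|_p\le Ce^{CL^2},\qquad X\le Ce^{CL^2}N(1+V),\qquad\|v\|_s\le Cs\,e^{CsL^2}.$$
In (6.2) take $t^{1-2/p}=(C_1e^{C_1L^2}N)^{-1}$, with $C_1$ so large that the first term is at most $(1+V)/2$. Since $\langle v\rangle_{1,B(x,t)}\le t^{-2/s}\|v\|_s$, we obtain
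$$V\le1+Cs\exp\Big(CsL^2+\frac{C(L^2+\log N)}s\Big)\le C\exp\big(C(1+L)\sqrt{\log N}\big).$$
Now (6.1) and $L^2\le L\sqrt{\log N}$ give (b). ∎

### Proof of Theorem 2

**Part (a).** For $s\ge2$ this is (4.5). For the bilinear pairing $S$ is symmetric, so the transpose of $T$ is $(I-S\mu)^{-1}=I+ST\mu$. Hence (4.5) gives, for $1<s<2$ and compactly supported $\varphi\in L^2$,
$$\|T\varphi\|_s\le Cs'e^{Cs'L^2}\|\varphi\|_s.$$

**Part (b).** Let $s=2r/(2-r)$, so that $2<s\le4m$. Normalize $\|h\|_{W^{1,r}(\Omega)}=1$. Sobolev's inequality gives $\|h\|_s\le Cm$, and then (4.5) gives $\|v\|_s\le Cm^2e^{CmL^2}$. By Hölder's inequality,
$$\|a(|v|+|h|)\|_r\le CLm^2e^{CmL^2}.$$
So $\|F\|_r\le Cm^2e^{CmL^2}$. Part (a) and $\|S\|_{L^r}\le Cm$ give $\|Dv\|_r\le Cm^4e^{CmL^2}$. Now (4.3) bounds $\|Dg\|_r$, and part (a) bounds $\|g\|_r$.

**Part (c).** Apply Lemma 9 with $p=4$, noting that $\|h\|_*\le C\|h\|_Y$. By (4.3) and (F4),
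$$\|Dg\|_{2,1}\le C\|Dh\|_{2,1}+C\Delta(\|v\|_\infty+\|h\|_\infty)\le Ce^{C\Delta}\|h\|_Y.$$
Also $\|g\|_2\le C\|h\|_2$. ∎

## 7. Proof of Theorem 3

We use smoothed radial stretchings. Constants may now depend on $\Omega$, so after a translation and a dilation we assume $B(0,2)\subset\Omega$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For $0<\beta\le1-1/K$ and real $n\ge4$, put
$$\phi(t)=\beta\int_0^t\eta(y)\eta(n-y)\,dy,\qquad f(z)=ze^{\phi(t)},\qquad t=\log\frac1{|z|}.$$
The map $f$ is smooth, is linear near $0$, and equals $z$ for $|z|\ge1$. We compute
$$\partial f=e^\phi\Big(1-\frac{\phi'}2\Big),\qquad\bar\partial f=-e^\phi\,\frac{\phi'}2\,\frac z{\bar z},\qquad\mu=-\frac{\phi'}{2-\phi'}\,\frac z{\bar z}.$$
Thus $\mu\in C_c^\infty(\Omega)$ and $|\mu|\le k$. The coefficient is supported in $\{e^{-n}\le|z|\le1\}$. There $|D\mu|\le C\beta/|z|$, with comparability when $1<t<n-1$. Hence
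$$\|D\mu\|_p\approx\beta e^{n(1-2/p)},\qquad\|\mu\|_{W^{1,2}}\le C\beta\sqrt n,\qquad\|D\mu\|_{2,1}\le C\beta n.\tag{7.1}$$

Let $g=\bar\partial(\chi_2f)$. Then $Sg=\partial(\chi_2f)$, and
$$(I-\mu S_\Omega)g=z\,\bar\partial\chi_2.$$
The right side is a fixed smooth function, independent of $\beta$ and $n$.

On the annulus $n-2<t<n-1$ we have $g=-\frac\beta2e^\phi z/\bar z$ and $e^\phi\approx e^{\beta n}$. Integrating $g$ and its angular derivative over this annulus gives, uniformly for $1<q<\infty$,
$$\|T\|_{L^q}\ge c\beta e^{n(\beta-2/q)},\qquad\|T\|_{W^{1,q}}\ge c\beta e^{n(\beta+1-2/q)}.\tag{7.2}$$
In particular, whenever $\|D\mu\|_p\ge1$,
$$\|T\|_{W^{1,p}}\ge cNe^{\beta n}.\tag{7.3}$$
When $\Omega=\mathbb C$, we also have $e^{\beta(n-2)}\le|Sg(0)|\le C\|g\|_Y$. So $\|T\|_Y\ge ce^{\beta n}$.

It remains to choose the parameters in (7.1)–(7.3). Below, $c_0$ is a small constant.

* **(a)** Take $\beta=1-1/K$ and let $n\to\infty$. Then $e^{\beta n}\approx N^{\gamma-1}$.
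* **(b)** Take $\beta=c_0\nu/\sqrt n$ and let $n\to\infty$. Then $N\to\infty$, and $\log N\le n$ for large $n$. So $\beta n\ge c_0\nu\sqrt{\log N}$.
* **(c)** Take $\beta=c_0\nu/n$ and let $n\to\infty$. Then $N\to\infty$, $\beta\sqrt n\to0$ and $\beta n=c_0\nu$.
* **(d)** Take $\beta=4/s$ or $\beta=2(2-r)$ respectively, and $n=c_0\nu^2/\beta^2$. In both cases (7.2) gives the lower bound $c\beta e^{n\beta/2}\ge c'e^{c'\nu^2/\beta}$. ∎
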